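\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}

\renewcommand{\labelenumi}{\rm (\alph{enumi})}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\II}{\mathscr{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\setm}{\smallsetminus}
\newcommand{\Clop}{\operatorname{Clop}}

\begin{document}
\title{The ideal lattice of a lattice-ordered group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\ell$-group, $\ell$-ideal, $L$-algebra, spectrum, distributive algebraic lattice}
\subjclass[2020]{06F15, 06B15, 08A30}

\begin{abstract}
We construct a distributive algebraic lattice with $\aleph_1$ compact elements which is not the lattice of $\ell$-ideals of any lattice-ordered group. This answers a question of R\r{u}\v{z}i\v{c}ka, T\r{u}ma and Wehrung, and no smaller example exists. We also characterize the intervals in lattices of $\ell$-ideals, and show that every distributive algebraic lattice with at most $\aleph_1$ compact elements is realized once a new greatest element is adjoined.
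\end{abstract}

\maketitle

\section{Introduction}

The congruences of a lattice-ordered group ($\ell$-group) are given by its $\ell$-ideals \cite{Dar}. They form a distributive algebraic lattice, and thus the lattice of open sets of a spectrum. The same is true for the congruences of a lattice, the ideals of a von Neumann regular ring, and, by a theorem of Rump and Vendramin \cite{RV}, the ideals of an $L$-algebra \cite{Rum}. Whether a given distributive algebraic lattice arises in such a way often depends on the number of its compact elements. If there are at most $\aleph_1$, it is the congruence lattice of a lattice \cite{Huhn}, the ideal lattice of a regular ring \cite{WReg}, the normal subgroup lattice of a group, and the submodule lattice of a module \cite{RTW}. All four statements fail at $\aleph_2$ \cite{WURP, RTW, CLP, Ruz}.

For $\ell$-groups, R\r{u}\v{z}i\v{c}ka, T\r{u}ma and Wehrung \cite{RTW} realized every distributive algebraic lattice with countably many compact elements, and found a counterexample with $\aleph_2$ compact elements. They left the case of $\aleph_1$ as an open problem. The usual step from $\aleph_0$ to $\aleph_1$ relies on amalgamation, which fails for $\ell$-groups \cite{Pie}, but this only rules out one method of proof. Two related classes have been studied at $\aleph_1$. Plo\v{s}\v{c}ica and Wehrung \cite{PW} characterized the ideal lattices of abelian $\ell$-groups up to this size, and Wehrung \cite{WSR} found a lattice with $\aleph_1$ compact elements which belongs to no unit-regular ring. Neither result gives an obstruction for arbitrary $\ell$-groups.

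In this paper, we solve the problem in the negative (Corollary~\ref{main}). We use an explicit formula for the join of two ideals, which is the usual product for $\ell$-ideals and is due to \cite{RV} for $L$-algebra ideals (Theorem~\ref{join}). By keeping track of the elements which this formula produces, and letting them act on a chain, we obtain a uniform version of the distributive law (Theorem~\ref{triod}). It holds for the $\ell$-ideals of any $\ell$-group, and also for the $L$-algebra ideals of its negative cone. It fails for a lattice built from the three partitions of a four-element set into two pairs (Theorem~\ref{counter}). This lattice is the ideal lattice of a locally matricial algebra of $4\times4$ matrix functions (Example~\ref{ring}). The strategy of playing a uniform refinement property against a free set is due to \cite{WURP, PTW}; the property used here is a different one. In the last section, we determine the intervals in lattices of $\ell$-ideals, in all cardinalities (Theorem~\ref{interval}). It follows that at $\aleph_1$, one additional element always removes the obstruction (Corollary~\ref{top}).

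\section{The ideals of an $\ell$-group}

An {\em $\ell$-group} is a group $G$ with a lattice order which is invariant under multiplication on both sides. We write $G^+:=\{g\:|\:g\ge1\}$, $G^-:=\{g\:|\:g\le1\}$, and $|g|:=g\vee g^{-1}$. The following facts are standard \cite{Dar}; the third one underlies Holland's representation theorem \cite{Hol}.
\begin{itemize}
\item[(C1)] The subgroup generated by a family of convex $\ell$-subgroups is a convex $\ell$-subgroup. The lattice of convex $\ell$-subgroups is distributive.
\item[(C2)] The map $N\mapsto N\cap G^-$ is an order isomorphism from the convex $\ell$-subgroups onto the submonoids of $G^-$ which are upper sets in $G^-$. As a group, $N$ is generated by $N\cap G^-$.
\item[(C3)] If $N$ is a convex $\ell$-subgroup and $a\notin N$, there is a convex $\ell$-subgroup $M\supset N$ with $a\notin M$ whose left cosets form a chain $\Omega$. The group $G$ acts on $\Omega$ by order automorphisms, and for $\delta\in\Omega$,
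\[
(g\vee h)\delta=\max\{g\delta,h\delta\},\qquad (g\wedge h)\delta=\min\{g\delta,h\delta\}.
\]
\end{itemize}

We treat two notions of ideal at the same time.

\begin{Definition}
Let $T$ be one of the monoids $G$ and $G^-$. A {\em $T$-ideal} of $G$ is a convex $\ell$-subgroup $N$ with $tNt^{-1}\subset N$ for all $t\in T$. The lattice of $T$-ideals is denoted by $\II_T(G)$.
\end{Definition}

The $G$-ideals are the usual {\em $\ell$-ideals}. By (C1), $\II_T(G)$ is a complete sublattice of the lattice of convex $\ell$-subgroups, and it is distributive and algebraic. The $T$-ideal $\langle b\rangle$ generated by $b\in G^+$ is the convex $\ell$-subgroup generated by the elements $tbt^{-1}$ with $t\in T$. Since $\langle b\rangle\vee\langle b'\rangle=\langle b\vee b'\rangle$, the compact $T$-ideals are exactly those of the form $\langle b\rangle$. The space of prime elements of $\II_G(G)$ will be called the {\em spectrum} of $G$. Its lattice of open sets is isomorphic to $\II_G(G)$.

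\begin{exa}\label{wreath}
For a totally ordered group $H$, consider the wreath product $H\wr\Z=\bigl(\bigoplus_{i\in\Z}H\bigr)\rtimes\langle\sigma\rangle$, where conjugation by $\sigma$ moves the $i$-th coordinate to the $(i+1)$-st. Put $f\sigma^n>1$ if $n>0$, or if $n=0$ and the last non-trivial coordinate of $f$ is positive. This makes $G:=H\wr\Z$ a totally ordered group. For $H=\Z$, the subgroup $\bigoplus_{i\le0}H$ is a $G^-$-ideal which is not normal.
\end{exa}

The $G^-$-ideals come from $L$-algebras \cite{Rum}. An {\em $L$-algebra} is a set $X$ with an element $1$ and an operation $\to$ such that $x\to x=x\to1=1$, $1\to x=x$,
\[
(x\to y)\to(x\to z)=(y\to x)\to(y\to z),
\]
and such that $x\to y=y\to x=1$ forces $x=y$. An {\em ideal} of $X$ is a subset $I$ containing $1$ such that for all $x\in I$ and $y\in X$,
\begin{gather}
x\to y\in I\;\Longrightarrow\;y\in I,\label{i1}\\
(x\to y)\to y,\quad y\to x,\quad y\to(x\to y)\;\in\;I.\label{i2}
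\end{gather}
We denote the lattice of ideals by $\II(X)$. Its distributivity is derived in \cite{RV} from the following result (\cite{RV}, Proposition~2).

\begin{thm}\label{join}
Let $I,J$ be ideals of an $L$-algebra $X$, and $y\in X$. Then $y\in I\vee J$ if and only if some $x\in I$ satisfies $x\to y\in J$ and $y\to x\in J$.
\end{thm}

The negative cone $G^-$ of an $\ell$-group is an $L$-algebra with $x\to y:=yx^{-1}\wedge1$. If an $L$-subalgebra $X$ of $G^-$ generates $G^-$ as a monoid, then $G^-$ is the {\em self-similar closure} of $X$, and
\begin{equation}\label{closure}
\II(X)\cong\II(G^-)
\end{equation}
(see \cite{RV}, Theorems~1 and~2). This applies, for instance, to the interval $X=[u^{-1},1]$ for a strong order unit $u$.

\begin{prop}\label{cone}
The map $N\mapsto N\cap G^-$ is an isomorphism $\II_{G^-}(G)\cong\II(G^-)$.
\end{prop}

\begin{proof}
Let $I\in\II(G^-)$. By \eqref{i1}, $I$ is an upper set. It is a submonoid by \eqref{i1}, since $x\to yx=y$. For $x\in I$ and $t\in G^-$, \eqref{i2} gives
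\[
txt^{-1}=t\to tx=(x\to tx)\to tx\in I.
\]
So (C2) shows that $I=N\cap G^-$ for a unique $G^-$-ideal $N$.

Conversely, let $N$ be a $G^-$-ideal, $x\in N\cap G^-$, and $y\in G^-$. Then \eqref{i1} follows from $(x\to y)x=x\wedge y\le y$. For \eqref{i2}, note that $(x\to y)\to y\ge yxy^{-1}$, $y\to x\ge x$, and $y\to(x\to y)=1$.
\end{proof}

\begin{prop}\label{split}
Let $U,V$ be $T$-ideals with $U\vee V=G$. Every $t\in T$ can be written as $t=vu$ with $u\in U$ and $v\in V$.
\end{prop}

\begin{proof}
For $T=G$, the subgroups $U$ and $V$ are normal, so $G=VU$. For $T=G^-$, Theorem~\ref{join} and Proposition~\ref{cone} give an element $u\in U\cap G^-$ with $u\to t\in V$ and $t\to u\in V$. Hence
\[
v:=tu^{-1}=(tu^{-1}\wedge1)(tu^{-1}\vee1)=(u\to t)(t\to u)^{-1}\in V.\qedhere
\]
\end{proof}

\begin{prop}\label{chain}
Let $N$ be a $T$-ideal and $a\in G^+\setm N$. There is an action of $G$ on a chain $\Omega$ as in {\rm (C3)}, and a point $\omega\in\Omega$, such that
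\begin{enumerate}
\item $a\omega>\omega$, and the stabilizer of $\omega$ is a convex $\ell$-subgroup;
\item the set $\Omega_T:=\{t^{-1}\omega\:|\:t\in T\}$ is convex, and $N$ fixes it pointwise.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $M$ and $\Omega$ by (C3), and let $\omega$ be the coset $M$. Then (a) is clear. For $g\in N$ and $t\in T$, we have $tgt^{-1}\in M$, so $g$ fixes $t^{-1}\omega$. If $T=G$, then $\Omega_T=\Omega$. If $T=G^-$, then $\Omega_T=\{\delta\in\Omega\:|\:\delta\ge\omega\}$, because $g\omega\ge\omega$ implies $g\omega=(g\vee1)\omega$.
\end{proof}

\section{The spectrum of an $\ell$-group}

In this section, we show that the lattices $\II_T(G)$ satisfy more than the distributive law, and we construct a lattice where the additional property fails. Throughout, $\{k,l,m\}=\{1,2,3\}$.

\begin{Definition}\label{def}
Let $A,B_1,B_2,B_3$ be compact elements of an algebraic lattice $D$. A {\em $k$-cover} is a pair $(U,V)$ of elements of $D$ with
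\begin{equation}\label{cover}
U\vee V=1,\qquad A\le U,\qquad A\le B_k\vee V,\qquad B_l\vee B_m\le V.
\end{equation}
We call $D$ {\em triod-free} if for all such $A,B_1,B_2,B_3$, one can assign to each $k$ and each $k$-cover $(U,V)$ a compact element $C_k(U,V)\le U\wedge V$ in such a way that
\begin{equation}\label{uniform}
A\le C_1(U_1,V_1)\vee C_2(U_2,V_2)\vee C_3(U_3,V_3)
\end{equation}
holds whenever $(U_k,V_k)$ is a $k$-cover for $k=1,2,3$.
\end{Definition}

If $D$ is distributive, then \eqref{cover} yields
\[
A\le(A\wedge B_1)\vee(A\wedge V_1)\le(U_2\wedge V_2)\vee(U_1\wedge V_1).
\]
So for any three given covers, there are compact elements satisfying \eqref{uniform}. The point of Definition~\ref{def} is that each $C_k$ has to be chosen without knowledge of the other two covers.

\begin{thm}\label{triod}
For every $\ell$-group $G$ and $T\in\{G,G^-\}$, the lattice $\II_T(G)$ is triod-free.
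\end{thm}

\begin{proof}
Write $A=\langle a\rangle$ and $B_k=\langle b_k\rangle$ with $a,b_k\in G^+$. Let $(U,V)$ be a $k$-cover. Since $a\in\langle b_k\rangle\vee V$, there are $t_1,\ldots,t_n\in T$ and $w\in V\cap G^+$ such that $a$ belongs to the convex $\ell$-subgroup generated by
\begin{equation}\label{gens}
w,\quad t_1b_kt_1^{-1},\;\ldots,\;t_nb_kt_n^{-1}.
\end{equation}
By Proposition~\ref{split}, $t_j=v_ju_j$ with $u_j\in U$ and $v_j\in V$. Put
\[
u:=a\vee|u_1|\vee\cdots\vee|u_n|,\qquad v:=w\vee b_l\vee b_m\vee|v_1|\vee\cdots\vee|v_n|.
\]
By \eqref{cover}, $u\in U$ and $v\in V$. So $C_k(U,V):=\langle u\wedge v\rangle$ is a compact $T$-ideal contained in $U\cap V$.

Now let $N$ be any $T$-ideal with $C_k(U,V)\subset N$ and $a\notin N$, and choose $\Omega$ and $\omega$ by Proposition~\ref{chain}. We claim that
\begin{itemize}
\item[$(*)$] there is a convex set $\Delta_k\subset\Omega$ which contains $\omega$, contains a point $\omega_k$ moved by $b_k$, and is fixed pointwise by $b_l$ and $b_m$.
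\end{itemize}
Indeed, put
\[
\Delta_k:=\{\delta\in\Omega_T\:|\:u^{-1}\omega\le\delta\le u\omega\}.
\]
This set is convex and contains $\omega$. Let $\delta\in\Delta_k$. If $u\delta=\delta$, the two inequalities give $\omega\le\delta\le\omega$, which contradicts $u\omega\ge a\omega>\omega$. Thus $u\delta>\delta$. As $u\wedge v\in N$ fixes $\delta$, we have $\min\{u\delta,v\delta\}=\delta$, and therefore $v\delta=\delta$. So every $g\in G$ with $|g|\le v$ fixes $\Delta_k$ pointwise. This applies to $b_l$, $b_m$, $w$, and the $v_j$. In particular,
\[
t_j^{-1}\omega=u_j^{-1}v_j^{-1}\omega=u_j^{-1}\omega.
\]
Since $t_j\in T$ and $|u_j|\le u$, this point belongs to $\Delta_k$. The stabilizer of $\omega$ is a convex $\ell$-subgroup which contains $w$ but not $a$. By \eqref{gens}, some $t_jb_kt_j^{-1}$ must move $\omega$. Hence $b_k$ moves $\omega_k:=t_j^{-1}\omega$, which proves $(*)$.

Finally, let $(U_k,V_k)$ be a $k$-cover for $k=1,2,3$, and suppose that the right-hand side $N$ of \eqref{uniform} does not contain $a$. Choose $\Omega$ and $\omega$ for this $N$. Then $(*)$ holds for all three values of $k$. Two of the points $\omega_1,\omega_2,\omega_3$ are both $\ge\omega$ or both $\le\omega$. So there are $k\ne l$ such that $\omega_l$ lies in the closed interval between $\omega$ and $\omega_k$. By convexity, $\omega_l\in\Delta_k$. Thus $b_l$ fixes $\omega_l$, a contradiction.
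\end{proof}

We turn to the counterexample. Let $\Lambda$ be an infinite discrete space with one-point compactification $\Lambda\cup\{\infty\}$, and put $K:=(\Lambda\cup\{\infty\})^3$. For $\lambda\in\Lambda$, let $p_k(\lambda)\in K$ be the point with $k$-th coordinate $\lambda$ and the other two coordinates $\infty$. Let $E=\{0,1,2,3\}$ be the Klein four-group, written additively with neutral element $0$. To each $z\in K$ we attach a subgroup
\[
E_z:=\begin{cases}
\{0\}&\text{if }z=(\infty,\infty,\infty),\\
\{0,k\}&\text{if }z=p_k(\lambda)\text{ for some }\lambda\in\Lambda,\\
E&\text{otherwise.}
\end{cases}
\]
Let $\Gamma$ be the group of locally constant maps $\gamma\colon K\to E$ with $\gamma(z)\in E_z$ for all $z$. It acts on the compact space $Y:=K\times E$ by the homeomorphisms $(z,i)\mapsto(z,i+\gamma(z))$.

For $z\in K$, the points $z'$ which agree with $z$ in all coordinates where $z$ is not $\infty$ form a clopen set, and they satisfy $E_z\subset E_{z'}$. So every element of $E_z$ is of the form $\gamma(z)$. Hence the orbits of $\Gamma$ are the sets $\{z\}\times(i+E_z)$.

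\begin{Definition}
We write $D(\Lambda)$ for the lattice of $\Gamma$-invariant open subsets of $Y$.
\end{Definition}

\begin{prop}\label{alg}
The lattice $D(\Lambda)$ is distributive and algebraic. Its compact elements are the sets $\Gamma Q$ with $Q\subset Y$ clopen, and their number is $|\Lambda|$. The prime elements of $D(\Lambda)$ are the complements of the orbits.
\end{prop}

\begin{proof}
Invariant open sets are closed under unions and finite intersections, so $D(\Lambda)$ is complete and distributive. If $Q$ is clopen, then $Q$ is compact, and so $\Gamma Q$ is a compact element of $D(\Lambda)$. Every invariant open set is a directed union of sets $\Gamma Q$. Hence $D(\Lambda)$ is algebraic and has no other compact elements. The space $Y$ has $|\Lambda|$ clopen sets, and the $|\Lambda|$ sets $O\times E$ with $O\subset K$ clopen are invariant.

The prime elements are the complements of the non-empty invariant closed sets which are not a union of two smaller ones. The clopen sets of $K$ separate points, so such a set lies in a single fibre $\{z\}\times E$. As the orbits are finite, hence closed, it is an orbit. The converse is clear.
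\end{proof}

\begin{thm}\label{counter}
If $\Lambda$ is uncountable, then $D(\Lambda)$ is not triod-free.
\end{thm}

\begin{proof}
Consider the compact elements $A:=\Gamma(K\times\{0\})$ and $B_k:=\Gamma(K\times\{k\})$. For $\lambda\in\Lambda$, the fibre over $p:=p_k(\lambda)$ consists of the two orbits $\{p\}\times\{0,k\}$ and $\{p\}\times\{l,m\}$. The sets $A$ and $B_k$ meet this fibre in the first orbit, while $B_l$ and $B_m$ meet it in the second. Therefore,
\[
U:=Y\setm\bigl(\{p\}\times\{l,m\}\bigr),\qquad V:=Y\setm\bigl(\{p\}\times\{0,k\}\bigr)
\]
form a $k$-cover. Suppose that $D(\Lambda)$ is triod-free, and let $C_k(\lambda)\subset U\cap V$ be the compact element assigned to this cover.

Write $C_k(\lambda)=\Gamma Q$ with $Q$ clopen. The image of $C_k(\lambda)$ in $K$ equals that of $Q$. So it is closed, and it does not contain $p$. Hence there is a finite set $F_k(\lambda)\subset\Lambda$ such that
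\begin{equation}\label{miss}
z_k=\lambda\;\text{ and }\;z_l,z_m\notin F_k(\lambda)\quad\Longrightarrow\quad C_k(\lambda)\cap(\{z\}\times E)=\varnothing
\end{equation}
for all $z=(z_1,z_2,z_3)\in K$.

As $\Lambda$ is uncountable, there is an integer $n\ge1$ such that for each $k$, infinitely many $\lambda$ satisfy $|F_k(\lambda)|\le n$. Choose a set $\Lambda_k$ of $r:=6n+1$ such elements. For each of the six ordered pairs $k\ne l$, at most $nr^2$ points $z\in\Lambda_1\times\Lambda_2\times\Lambda_3$ satisfy $z_l\in F_k(z_k)$. Since $6nr^2<r^3$, there is a point $z\in\Lambda^3$ with $z_l\notin F_k(z_k)$ for all $k\ne l$. By \eqref{miss}, the point $(z,0)\in A$ lies in none of the sets $C_1(z_1)$, $C_2(z_2)$, $C_3(z_3)$. This contradicts \eqref{uniform}.
\end{proof}

\begin{cor}\label{main}
Let $|\Lambda|=\aleph_1$. Then $D(\Lambda)$ is a distributive algebraic lattice with $\aleph_1$ compact elements and a compact greatest element, and it is not isomorphic to
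\begin{enumerate}
\item the lattice of $\ell$-ideals of any $\ell$-group;
\item the ideal lattice of any $L$-algebra whose self-similar closure is the negative cone of an $\ell$-group.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Proposition~\ref{alg} with Theorems~\ref{triod} and~\ref{counter}. For (b), use \eqref{closure} and Proposition~\ref{cone}.
\end{proof}

By \cite{RTW}, there is no example for (a) with fewer compact elements. In topological terms, the orbit space $Y/\Gamma$ is a sober quasi-compact $T_1$-space of cardinality $\aleph_1$, with a basis of quasi-compact open sets, which is not the spectrum of an $\ell$-group. For rings, this space causes no difficulty:

\begin{exa}\label{ring}
Fix a field. For $z\in K$, let $R_z$ be the algebra of $E\times E$ matrices whose $(i,j)$-entry vanishes unless $i-j\in E_z$. It is a product of full matrix algebras, one for each orbit over $z$. Let $R$ be the algebra of locally constant functions $r$ on $K$ with $r(z)\in R_z$ for all $z$. For a finite set $F\subset\Lambda$, the functions which do not distinguish the elements of $\Lambda\setm F$ from $\infty$ form a subalgebra isomorphic to the product of the $R_z$ with $z\in(F\cup\{\infty\})^3$. So $R$ is locally matricial, hence unit-regular, and each evaluation $R\to R_z$ is onto.

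By patching with central idempotents, an ideal $I$ of $R$ is determined by its images in the $R_z$. These are recorded by the invariant open set
\[
W:=\{(z,i)\:|\:r(z)_{ii}\ne0\text{ for some }r\in I\}.
\]
Every invariant open set $W$ arises in this way, from the ideal of all $r$ such that $r(z)_{ij}\ne0$ implies $(z,i)\in W$. Thus $D(\Lambda)$ is the ideal lattice of $R$. In particular, the obstruction in Corollary~\ref{main} differs from the one in \cite{WSR}.
\end{exa}

\section{The spectrum of a lexicographic extension}

The proof of Theorem~\ref{triod} splits each conjugating element along a cover $U\vee V=G$. This suggests that the obstruction disappears if the conjugating elements are allowed to lie above the lattice to be represented. For a lattice $D$, let $D\oplus1$ be the lattice obtained by adjoining a new greatest element.

\begin{prop}\label{simple}
Every group $\Gamma$ is a homomorphic image of a totally ordered group $\Phi$ with exactly two $\ell$-ideals.
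\end{prop}

\begin{proof}
Free groups can be totally ordered. Let $\Phi_0$ be a non-trivial totally ordered free group with a homomorphism onto $\Gamma$. Suppose that a totally ordered free group $\Phi_n$ has been constructed. Put $\Phi_{n+1}:=\Phi_n*\langle s\rangle$, and extend the homomorphism to $\Gamma$ by $s\mapsto1$. Let $\rho\colon\Phi_{n+1}\to\Phi_n\wr\Z$ map $\Phi_n$ to the $0$-th coordinate and $s$ to $\sigma$ (Example~\ref{wreath}). Choose an auxiliary total group order on $\Phi_{n+1}$, and define $g>1$ if $\rho(g)>1$, or if $\rho(g)=1$ and $g$ is positive in the auxiliary order.

This is a total group order which extends that of $\Phi_n$. It satisfies $sas^{-1}>b$ for all $a,b\in\Phi_n$ with $a>1$. So an $\ell$-ideal of $\Phi:=\bigcup\Phi_n$ which contains some $a>1$ contains $\Phi_n$ for all large $n$.
\end{proof}

A {\em locally Boolean space} is a Hausdorff space with a basis of compact open sets. By Stone duality, its open sets correspond to the ideals of a generalized Boolean algebra, and every generalized Boolean algebra occurs.

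\begin{thm}\label{interval}
For a lattice $D$, the following are equivalent.
\begin{enumerate}
\item $D$ is isomorphic to an interval in the lattice of $\ell$-ideals of an $\ell$-group.
\item $D$ is isomorphic to the lattice of invariant open sets for a group acting by homeomorphisms on a locally Boolean space.
\item $D\oplus1$ is isomorphic to the lattice of $\ell$-ideals of an $\ell$-group.
\end{enumerate}
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (b): Passing to a quotient, we can assume that $D$ consists of the $\ell$-ideals of $G$ contained in an $\ell$-ideal $N$. Let $\Gamma$ be the group of lattice automorphisms of $N$ generated by the left and right translations of $N$ and the conjugations by elements of $G$. A lattice congruence of $N$ is $\Gamma$-invariant if and only if it is the congruence modulo an $\ell$-ideal of $N$ which is normal in $G$. So $D$ is the lattice of invariant lattice congruences of $N$. The lattice $N$ is distributive, and therefore its compact congruences form a generalized Boolean algebra $B$ (see \cite{Gra}, Chapter~II). Thus $D$ is the lattice of $\Gamma$-invariant ideals of $B$, and Stone duality gives (b).

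(b) $\Rightarrow$ (c): Let $\Gamma$ act on $Y$, and let $M$ be the abelian $\ell$-group of continuous functions $Y\to\Z$ with compact support. By compactness, its $\ell$-ideals are the sets $\{f\in M\:|\:\operatorname{supp}f\subset W\}$ with $W\subset Y$ open. The group $\Phi$ of Proposition~\ref{simple} acts on $M$ through $\Gamma$. Order $G:=M\rtimes\Phi$ by putting $(f,\varphi)\ge1$ if $\varphi>1$, or if $\varphi=1$ and $f\ge0$. Then $G$ is an $\ell$-group. Its $\ell$-ideals contained in $M$ correspond to the invariant open sets. Any other $\ell$-ideal contains an element $(f,\varphi)$ with $\varphi>1$. So it contains $M$ and has a non-trivial image in $\Phi$, which means that it equals $G$.

The implication (c) $\Rightarrow$ (a) is trivial.
\end{proof}

To verify (b) up to $\aleph_1$, we adapt the ladder method used for rings and groups in \cite{WReg, RTW}.

\begin{prop}\label{ladder}
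Every distributive algebraic lattice $D$ with at most $\aleph_1$ compact elements satisfies condition {\rm (b)} of Theorem~\ref{interval}.
\end{prop}

\begin{proof}
Let $S$ be the join-semilattice of compact elements of $D$. Every finite subset of $S$ lies in a finite distributive $(\vee,0)$-subsemilattice \cite{Pud}. By \cite{Dit}, there is a lattice $\Theta$ of cardinality $\aleph_1$ in which all principal ideals are finite and each element has at most two lower covers. By recursion, we can write $S$ as the union of an increasing family $(S_i)_{i\in\Theta}$ of finite distributive $(\vee,0)$-subsemilattices. Let $J_i$ be the set of join-irreducible elements of $S_i$. For $j<i$ and $p\in J_i$, put $P_j(p):=\{q\in J_j\:|\:p\le q\}$. Since $p$ is join-prime in $S_i$,
\begin{equation}\label{parents}
P_j(p)=\bigcup_{r\in P_k(p)}P_j(r)\qquad\text{for }j<k<i.
\end{equation}

Let $C$ be the Cantor space. Put $Y_i:=J_i\times C$, and let $\Gamma_i$ be the group of homeomorphisms of $Y_i$ which preserve each set $\{p\}\times C$. For $j<i$, choose homeomorphisms
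\begin{equation}\label{std}
h_p\colon\{p\}\times C\longrightarrow\bigl((P_j(p)\times C)\sqcup\{*\}\bigr)\times C\qquad(p\in J_i).
\end{equation}
They exist because both sides are Cantor spaces. Taking inverse images under the first component of the $h_p$ gives a homomorphism $\varphi\colon\Clop(Y_j)\to\Clop(Y_i)$ between the generalized Boolean algebras of clopen sets. Letting $\gamma\in\Gamma_j$ act on the first factor in \eqref{std}, with $*$ fixed, gives a homomorphism $\psi\colon\Gamma_j\to\Gamma_i$ with $\varphi(\gamma W)=\psi(\gamma)\varphi(W)$. We call $(\varphi,\psi)$ a {\em standard pair} from $j$ to $i$.

The group $\Gamma_i$ acts transitively on the families $(h_p)$, hence on the standard pairs from $j$ to $i$. Moreover, a composite of standard pairs for $j<k<i$ is standard. Indeed, by \eqref{parents}, it identifies $\{p\}\times C$ with the disjoint union of spaces $(\{q\}\times C)\times Z_q$ for $q\in P_j(p)$ and a space $\{*\}\times Z_*$, where $\Gamma_j$ acts on the first factors only. Each $Z_q$ and $Z_*$ is a non-empty finite disjoint union of Cantor spaces, and so it is homeomorphic to $C$.

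We now construct a commutative system of standard pairs by recursion on $i\in\Theta$. Choose a standard pair to $i$ from each lower cover of $i$. If there are two lower covers $k$ and $k'$, modify one of these pairs by an element of $\Gamma_i$ so that the two composites from $k\wedge k'$ to $i$ agree. For all other $j<i$, define the pair by composition. This is unambiguous, since $j\le k$ and $j\le k'$ imply $j\le k\wedge k'$.

In the limit, the group $\Gamma:=\varinjlim\Gamma_i$ acts on the generalized Boolean algebra $B:=\varinjlim\Clop(Y_i)$. For $W\in\Clop(Y_j)$, let $\mu(W)\in S_j$ be the join of all $q\in J_j$ such that $W$ meets $\{q\}\times C$. For $i>j$ and $p\in J_i$, \eqref{std} shows that
\begin{equation}\label{meets}
\varphi(W)\text{ meets }\{p\}\times C\quad\Longleftrightarrow\quad p\le\mu(W).
\end{equation}
Hence $\mu(\varphi(W))=\mu(W)$, and we obtain a surjective $\Gamma$-invariant $(\vee,0)$-homomorphism $\mu\colon B\to S$. Suppose that $\mu(W')\le\mu(W)$ with $W,W'\in\Clop(Y_j)$, and choose $i>j$. By \eqref{meets}, $\varphi(W)$ meets every set $\{p\}\times C$ which $\varphi(W')$ meets. So finitely many $\Gamma_i$-translates of $\varphi(W)$ cover $\varphi(W')$. It follows that the invariant ideals of $B$ are exactly the inverse images under $\mu$ of the ideals of $S$. Thus they form a lattice isomorphic to $D$.
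\end{proof}

\begin{cor}\label{top}
If $D$ is a distributive algebraic lattice with at most $\aleph_1$ compact elements, then $D\oplus1$ is isomorphic to the lattice of $\ell$-ideals of an $\ell$-group.
\end{cor}

\begin{proof}
Apply Proposition~\ref{ladder} and Theorem~\ref{interval}.
\end{proof}

\begin{rem}
By Corollary~\ref{main}, the new element cannot be omitted. In particular, the class of lattices of $\ell$-ideals is not closed under principal ideals. The bound $\aleph_1$ cannot be raised either. Indeed, the $\ell$-ideals of $G$ contained in an $\ell$-ideal $N$ are the congruences of the $\ell$-group $N$ expanded by the conjugations from $G$. These congruences permute. By \cite{RTW}, there is a distributive algebraic lattice with $\aleph_2$ compact elements which is not the congruence lattice of any algebra with permuting congruences.
\end{rem}

\end{document}
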